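# A short proof of Kon'kov's Keller–Osserman theorem for quasilinear inequalities with a gradient term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kon'kov proved a Liouville theorem and three growth estimates for non-negative weak solutions of $\operatorname{div}A(x,Du)+b(x)|Du|^{p-1}\ge q(x)g(u)$ in unbounded open sets. We give a short, self-contained proof of all four results under the original hypotheses. The local estimate comes from testing with the part of $u$ that lies above a cone. The global estimates come from one telescoping sum.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be an open set that meets the sphere $S_r=\partial B_r$ for every $r>r_0$, where $r_0>0$. Balls are centred at the origin unless a centre is shown. Let $p>1$ and $p'=p/(p-1)$. Let $A:\Omega\times\mathbb R^n\to\mathbb R^n$ be measurable, with
$$
\zeta\cdot A(x,\zeta)\ge C_1|\zeta|^p,\qquad |A(x,\zeta)|\le C_2|\zeta|^{p-1}
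$$
for a.e. $x$ and all $\zeta$, where $C_1,C_2>0$. Let $b$ and $q\ge0$ be measurable and essentially bounded on bounded subsets of $\Omega$. Let $g\in C([0,\infty))$ be positive on $(0,\infty)$. Neither $A$ nor $g$ is assumed monotone.

We consider the problem
$$
\operatorname{div}A(x,Du)+b(x)|Du|^{p-1}\ge q(x)g(u)\quad\text{in }\Omega,\qquad u|_{\partial\Omega}=0. \tag{1}
$$
A *solution* is a function $u\ge0$ such that:

- $u\in W^{1,p}(\Omega\cap B_r)\cap L^\infty(\Omega\cap B_r)$ for all $r$;
- $A(x,Du)$ is measurable and the inequality holds in distributions;
- $\psi u\in W^{1,p}_0(\Omega)$ for all $\psi\in C_0^\infty(\mathbb R^n)$.

For $r>r_0$, let $M(r)$ be the essential supremum of the trace of $u$ on $S_r\cap\Omega$. Write $\Omega_{r,s}=\{x\in\Omega:r<|x|<s\}$. For $\sigma,\theta>1$ put
$$
q_\sigma(r)=\operatorname*{ess\,inf}_{\Omega_{r/\sigma,\sigma r}}q,\qquad
f_\sigma(r)=\frac{q_\sigma(r)}{1+r\operatorname*{ess\,sup}_{\Omega_{r/\sigma,\sigma r}}|b|},\qquad
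g_\theta(t)=\inf_{(t/\theta,\theta t)}g,
$$
and abbreviate
$$
F_\sigma(r)=(rf_\sigma(r))^{1/(p-1)},\qquad \Psi_\theta(t)=(tg_\theta(t))^{-1/p}.
$$
The function $g_\theta$ is positive and continuous on $(0,\infty)$. The functions $q_\sigma$ and $f_\sigma$ are upper semicontinuous and bounded on bounded sets. The letters $c$ and $C$ denote positive constants depending only on $n,p,\theta,\sigma,C_1,C_2$.

**Theorem** (Kon'kov [7, Theorems 2.1–2.4]). *Let $u$ solve (1), and let $\theta,\sigma>1$.*

**(a)** *If $\int_1^\infty\Psi_\theta<\infty$ and $\int_{r_0}^\infty F_\sigma=\infty$, then $u=0$ a.e.*

**(b)** *If $\int_1^\infty\Psi_\theta=\int_{r_0}^\infty F_\sigma=\infty$ and $u\not\equiv0$, then for all large $r$*
$$
\int_1^{M(r)}\Psi_\theta\ \ge\ c\Big(\int_{r_0}^rF_\sigma\Big)^{1/p'}.
$$

**(c)** *If $\int_1^\infty\Psi_\theta=\int_{r_0}^\infty\min\{q_\sigma^{1/p},F_\sigma\}=\infty$ and $u\not\equiv0$, then for all large $r$*
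$$
\int_1^{M(r)}\big(\Psi_\theta+g_\theta^{-1/(p-1)}\big)\ \ge\ c\int_{r_0}^r\min\{q_\sigma^{1/p},F_\sigma\}.
$$

**(d)** *If $\int_1^\infty\Psi_\theta<\infty$ and $\int_{r_0}^\infty F_\sigma<\infty$, then for all large $r$*
$$
\int_{M(r)}^\infty\Psi_\theta\ \ge\ c\Big(\int_r^\infty F_\sigma\Big)^{1/p'}.
$$

### Previous work

Part (a) descends from the theorem of Keller [5] and Osserman [10] for $\Delta u\ge g(u)$. Their method, comparison with radial barriers, extends to many quasilinear inequalities with gradient terms; see for example [2]. It needs additional structure on $A$ and does not cover (1).

The simplest proof of the Theorem that I know is the original one in [7]. It starts from an estimate for the increments of $M$, imported from [6, Lemma 3.1] and proved in a separate section of that paper. Four further lemmas follow. They use a stopping-time partition defined by the values of $M$, three geometric partitions, and two divisions of the resulting intervals into classes. Part (c) uses one more partition.

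Kon'kov's later paper [8] treats the more general term $b|Du|^\alpha$, $p-1\le\alpha\le p$, by the same scheme. Sirakov and Sobral [11], building on Julin [4], prove a Keller–Osserman theorem without barriers. They allow unbounded lower-order coefficients, but their operator is linear, $q=1$, and $g$ is monotone.

### What is new

The statement is Kon'kov's. The contribution here is the proof, which simplifies both the local and the global part.

1. **The local estimate is proved directly** (Lemma 2). We test with $u$ minus a cone, truncated at zero. This bounds both $\int w$ and $\int|Dw|$ by the measure of $\{w>0\}$, where $w$ is the test function. A single first-order differential inequality finishes the argument. No Moser iteration, Harnack inequality or local boundedness theorem is used.
2. **One chain of radii replaces all the partitions** (Proposition 3). The step length is explicit, and every step satisfies the same inequality, so the steps simply add up. The sum contains a free parameter. One choice of it gives (c), and another gives (a), (b) and (d).

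Several ideas are borrowed. Level-set truncation is the method of De Giorgi and Stampacchia; for the form with a differential inequality see [9, Chapter II, §5]. Lemma 1 is the classical weak maximum principle, proved as in [3, Theorem 8.1]. Proposition 4 corresponds to Lemma 3.5 of [7] and of [8], and the device of shrinking $\theta$ and $\sigma$ comes from there.

We use no result of these papers. We use only basic facts about truncations and traces of Sobolev functions [1, 3], and the Sobolev inequalities
$$
\|w\|_{n/(n-1)}\le\|Dw\|_1,\qquad \|w\|_{pn/(n-1)}\le C_{n,p,r}\|Dw\|_p\qquad\text{for }w\in W_0^{1,p}(B_r). \tag{2}
$$

## 2. Test functions and the maximum principle

Extend $u,A,b,q$ by zero for $x\notin\Omega$. On each ball, $u$ is a $W^{1,p}$-limit of functions in $C_0^\infty(\Omega)$. Hence $u\in W^{1,p}_{\rm loc}(\mathbb R^n)$, and its trace vanishes a.e. on $S_r\setminus\Omega$. So $M(r)$ is the essential supremum of the trace on all of $S_r$.

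Every compactly supported $w\in W^{1,p}(\mathbb R^n)$ with $0\le w\le u$ satisfies
$$
\int A(x,Du)\cdot Dw+\int q\,g(u)\,w\ \le\ \int|b|\,|Du|^{p-1}w. \tag{3}
$$
To see this, take $0\le\psi\in C_0^\infty(\mathbb R^n)$ equal to $1$ on the support of $w$, and $\varphi_j\in C_0^\infty(\Omega)$ with $\varphi_j\to\psi u$ in $W^{1,p}$. The functions $\min\{w,(\varphi_j)_+\}$ have compact support in $\Omega$, so they satisfy (3) by mollification. They are supported in a fixed ball and converge to $w$ in $W^{1,p}$, which gives (3) for $w$.

**Lemma 1.** *For $r>r_0$ we have $M(r)=\operatorname{ess\,sup}_{B_r}u$. In particular, $M$ is non-decreasing.*

*Proof.* Let $m=\operatorname{ess\,sup}_{B_r}u$. Clearly $M(r)\le m$. Suppose that $M(r)<k<m$. Then $w=(u-k)_+$ is a non-zero element of $W_0^{1,p}(B_r)$; extend it by zero. Since $Du=0$ a.e. on $\{u=m\}$, we have $Dw=\mathbf 1_EDu$, where $E=B_r\cap\{k<u<m\}$. Put $\mu=\|b\|_{L^\infty(B_r)}$. By (3), Hölder's inequality and (2),
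$$
C_1\|Dw\|_p^p\le\mu\int_E|Dw|^{p-1}w\le\mu\,C_{n,p,r}\,|E|^{1/(np)}\|Dw\|_p^p .
$$
This is impossible for $k$ close to $m$, because $\|Dw\|_p>0$ and $|E|\to0$ as $k\uparrow m$. ∎

## 3. Testing above a cone

**Lemma 2.** *There is $N=N(n,p,C_1,C_2)\ge1$ with the following property. Let $z\in\mathbb R^n$, $h>0$ and $0<\delta\le m$. Suppose that, a.e. in $B_h(z)$,*
$$
u\le m,\qquad |b|\le\frac1h,\qquad\text{and}\qquad q\,g(u)\ge\frac{N\delta^{p-1}}{h^p}\ \text{ wherever }u>m-\delta .
$$
*Then $u\le m-\delta/2$ a.e. in $B_{h/4}(z)$.*

*Proof.* For $y\in B_1$ and $s\ge0$ set
$$
v(y)=\frac{u(z+hy)-m+\delta}{\delta},\qquad w_s=(v-|y|-s)_+,\qquad E_s=\{w_s>0\},\qquad Y(s)=\int_{B_1}w_s .
$$
Since $v\le1$, we have $0\le w_s\le1$, and $w_s$ has compact support in $B_1$ when $s>0$. Also $Y(s)=\int_s^\infty|E_t|\,dt$. Thus $Y$ is Lipschitz, $Y'(s)=-|E_s|$ a.e., and $Y(0)\le|B_1|$.

Let $s>0$. The function $\delta w_s((x-z)/h)$, extended by zero, lies between $0$ and $u$ because $\delta\le m$. Insert it in (3). On $E_s$ we have $Dw_s=Dv-y/|y|$ and $u(z+hy)>m-\delta$. After changing variables and multiplying by $(h/\delta)^p$, we get
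$$
\int_{E_s}\big(C_1|Dv|^p-C_2|Dv|^{p-1}\big)+NY(s)\ \le\ \int_{E_s}|Dv|^{p-1}.
$$
Adding $\int|Dw_s|\le\int_{E_s}(1+|Dv|)$ gives
$$
\int|Dw_s|+NY(s)\le K|E_s|,\qquad K:=\max_{t\ge0}\big(1+t+(C_2+1)t^{p-1}-C_1t^p\big). \tag{4}
$$

This bounds $Y$ in two ways. Directly, $NY(s)\le K|E_s|$. By Hölder's inequality and (2),
$$
Y(s)\le|E_s|^{1/n}\int|Dw_s|\le K|E_s|^{1+1/n}.
$$
The product of the two bounds is $NY^2\le K^2(-Y')^{2+1/n}$. With $\gamma=1/(2n+1)$, this reads
$$
-(Y^\gamma)'\ge\gamma\,(N/K^2)^{n\gamma}\qquad\text{a.e. on }\{Y>0\}.
$$
Fix $N\ge1$ so large that the right side exceeds $4|B_1|^\gamma$. Since $Y(0)\le|B_1|$, it follows that $Y(1/4)=0$. Hence $v\le|y|+\frac14$ a.e. in $B_1$, and so $v\le\frac12$ a.e. in $B_{1/4}$. ∎

## 4. One telescoping sum

**Proposition 3.** *Let $\rho>r_0$, $M(\rho)>0$ and $R\ge\sigma\rho$. Then for every $\lambda>0$,*
$$
\int_{M(\rho)}^{M(R)}\big(\lambda\Psi_\theta+g_\theta^{-1/(p-1)}\big)\ \ge\ c\int_{\sigma\rho}^R\min\{\lambda q_\sigma^{1/p},F_\sigma\}. \tag{5}
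$$
*The constant $c$ does not depend on $\lambda$.*

*Proof.* Fix $r\in(\sigma\rho,R]$ and freeze the data:
$$
m=M(r),\qquad G=\min_{[m/\theta,m]}g,\qquad Q=\operatorname*{ess\,inf}_{\Omega_{r/\sigma,r}}q,\qquad \mu=\operatorname*{ess\,sup}_{\Omega_{r/\sigma,r}}|b|,\qquad \ell=\frac r{1+r\mu}.
$$
For $t\in[m/\theta,m]$ and $\xi\in[r/\sigma,r]$, the definitions give
$$
g_\theta(t)\le G,\qquad q_\sigma(\xi)\le Q,\qquad \xi f_\sigma(\xi)\le\frac{\xi Q}{1+\xi\mu}\le\ell Q. \tag{6}
$$

Put $\kappa=\frac12\big(1-1/\min\{\theta,\sigma\}\big)$. Let $h=h(r)$ be the largest number such that
$$
h\le\kappa\ell\qquad\text{and}\qquad \delta:=(h^pQG/N)^{1/(p-1)}\le\kappa m. \tag{7}
$$
Note that $(\delta/h)^{p-1}=hQG/N$ and $(\delta/h)^p=\delta QG/N$. One of the two inequalities in (7) is an equality, so
$$
\frac\delta h=\Big(\frac\kappa N\,\ell QG\Big)^{1/(p-1)}\qquad\text{or}\qquad\frac\delta h=\Big(\frac\kappa N\,mQG\Big)^{1/p}. \tag{8}
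$$

We claim that
$$
M(r-h)\le m-\delta/2. \tag{9}
$$
If $\delta=0$, this is the monotonicity of $M$. Otherwise let $|z|=r-h$. Since $h\le\kappa r$, the ball $B_h(z)$ lies in the shell $r/\sigma<|x|<r$. In this ball $u\le m$ by Lemma 1, and $|b|\le\mu\le1/h$. Since $m-\delta\ge m/\theta$, we also have $qg(u)\ge QG=N\delta^{p-1}h^{-p}$ wherever $u>m-\delta$. So Lemma 2 applies at every $z\in S_{r-h}$. It gives $u\le m-\delta/2$ a.e. in a neighbourhood of $S_{r-h}$, which proves (9).

Now use (9) and (6), then (8), then (6) again:
$$
\begin{aligned}
\int_{M(r-h)}^{M(r)}\big(\lambda\Psi_\theta+g_\theta^{-1/(p-1)}\big)
&\ge\frac\delta2\Big(\lambda(mG)^{-1/p}+G^{-1/(p-1)}\Big)\\
&\ge c\,h\min\big\{\lambda Q^{1/p},(\ell Q)^{1/(p-1)}\big\}\\
&\ge c\int_{r-h}^r\min\{\lambda q_\sigma^{1/p},F_\sigma\}.
\end{aligned} \tag{10}
$$
Here $c=\frac12(\kappa/N)^{1/(p-1)}$.

Start at $r=R$ and repeat the step $r\mapsto r-h(r)$ as long as $r>\sigma\rho$. On $(\sigma\rho,R]$ the quantities $\mu,Q,G$ are bounded above and $m\ge M(\rho)>0$. Hence $h(r)$ is bounded away from zero, and the process stops after finitely many steps. Since $r-h(r)>r/\sigma$, it stops in $(\rho,\sigma\rho]$. Summing (10) over the steps gives (5). ∎

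## 5. Choosing the parameter

**Proposition 4.** *Let $\rho>r_0$, $M(\rho)>0$, $R\ge\sigma\rho$ and $\max\{M(R),\theta M(\rho)\}\le T<\infty$. Then*
$$
\Lambda:=\int_{M(\rho)}^T\Psi_\theta\ \ge\ c\Big(\int_\rho^RF_\sigma\Big)^{1/p'}. \tag{11}
$$

*Proof.* Apply (5) with $\lambda=\Lambda^{1/(p-1)}$, and with $\eta=\theta^{1/2}$ and $\tau=\sigma^{1/3}$ in place of $\theta$ and $\sigma$. The smaller parameters let us bound point values by integrals.

*The left side.* Each $t\in[M(\rho),T]$ lies in an interval $[t_0,\eta t_0]\subset[M(\rho),T]$, whose length is at least $(1-1/\eta)t$. For $s$ in this interval, $sg_\theta(s)\le\eta\,tg_\eta(t)$. Integrating $\Psi_\theta$ over it gives $t\Psi_\eta(t)\le C\Lambda$. Since $\Psi_\eta\le\Psi_\theta$,
$$
g_\eta(t)^{-1/(p-1)}=\big(t\Psi_\eta(t)\big)^{1/(p-1)}\,\Psi_\eta(t)\le C\lambda\Psi_\theta(t).
$$
So the left side of (5) is at most $C\lambda\Lambda=C\Lambda^{p'}$.

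*The right side.* Put $\omega(t)=\min\{t,t^{p'}\}$ and $\phi_\tau(\xi)=\xi f_\tau(\xi)^{1/p}/\Lambda$. Define $\phi_\sigma$ in the same way, so that $\phi_\sigma\le\phi_\tau$. We have $F_\tau=\Lambda^{p'}\phi_\tau^{p'}/\xi$. Since $q_\tau\ge f_\tau$, we also have $\lambda q_\tau^{1/p}\ge\Lambda^{p'}\phi_\tau/\xi$. Therefore (5) yields
$$
\int_{\tau\rho}^R\omega(\phi_\tau(\xi))\,\frac{d\xi}\xi\le C. \tag{12}
$$

Given $r\in[\rho,R]$, let $s=\max\{\tau\rho,r/\tau\}$. Then $[s,\tau s]\subset[\tau\rho,R]$, and every $\xi\in[s,\tau s]$ satisfies $r/\tau\le\xi\le\tau^2r$. For such $\xi$ we have $\Omega_{\xi/\tau,\tau\xi}\subset\Omega_{r/\sigma,\sigma r}$. Hence $f_\sigma(r)\le\tau^2f_\tau(\xi)$ and $\phi_\sigma(r)\le\sigma\phi_\tau(\xi)$. Now (12) gives $\omega(\phi_\sigma(r)/\sigma)\log\tau\le C$.

Thus $\phi_\sigma\le C$ on $[\rho,R]$, and consequently $\phi_\sigma^{p'}\le C\omega(\phi_\sigma)\le C\omega(\phi_\tau)$ there. Use the first bound on $[\rho,\tau\rho]$, and the second together with (12) on $[\tau\rho,R]$:
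$$
\Lambda^{-p'}\int_\rho^RF_\sigma=\int_\rho^R\phi_\sigma(\xi)^{p'}\,\frac{d\xi}\xi\le C .
$$
This is (11). ∎

## 6. Proof of the Theorem

If $u\equiv0$, only (d) needs comment. Its left side is then a fixed element of $(0,\infty]$, while its right side tends to zero.

Let $u\not\equiv0$. By Lemma 1, $M(\rho)>0$ for all large $\rho$. Fix any such $\rho$.

**(a) and (d).** Let $T\to\infty$ and then $R\to\infty$ in (11):
$$
\int_{M(\rho)}^\infty\Psi_\theta\ \ge\ c\Big(\int_\rho^\infty F_\sigma\Big)^{1/p'}.
$$
This is (d). Under the hypotheses of (a), the left side is finite and the right side is infinite. This contradiction proves (a).

**(b).** The function $M$ is unbounded, since otherwise we could keep $T$ fixed in (11) and let $R\to\infty$. So for large $r$ we may take $R=r$ and $T=M(r)$ in (11). Replacing the lower limits $M(\rho)$ and $\rho$ by $1$ and $r_0$ changes each integral by a finite amount independent of $r$. The right side tends to infinity, so for large $r$ these changes are absorbed by halving $c$.

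**(c).** Take $\lambda=1$ and $R=r$ in (5), and change the lower limits in the same way. ∎
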